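# Functional Dependence under Pairwise Consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** A database is *pairwise consistent* if any two of its tables agree on their common columns. We prove that implication of functional dependencies over finite pairwise consistent databases is undecidable, already for unary dependencies and tables with three columns. Hence finite implication for functional and typed inclusion dependencies is undecidable and has no effective axiomatization. We also determine exactly which patterns of overlap between tables make the problem decidable. In particular, it is decidable for three tables and undecidable for four. The results carry over to bags and no-signalling probability distributions, because entailment turns out not to depend on the monoid of weights. Finally, we show that finite and unrestricted implication coincide for typed inclusion dependencies together with acyclic functional dependencies.

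## 1. Introduction

In a single table, the functional dependency $Y\to x$ says that rows agreeing on the columns in $Y$ also agree on the column $x$. Two facts make reasoning about such dependencies easy. Armstrong's rules [2] derive every valid implication, and every invalid implication is refuted by a table with two rows.

Here we consider data spread over several tables, any two of which have the same projection to their common columns. This condition is called *pairwise consistency*. Over an acyclic scheme it makes the tables projections of a single table [6], and the classical theory applies. Over other schemes even the transitivity of functional dependence can fail. In quantum foundations the same condition is known as *no-signalling* [1].

Pairwise consistency is expressed by *typed inclusion dependencies*, which compare columns with the same names. For functional and arbitrary inclusion dependencies, both finite and unrestricted implication are undecidable, by Mitchell [18] and Chandra and Vardi [9]. The typed case was studied by Cosmadakis and Kanellakis. Allowing infinite tables, they proved that implication is decidable when the functional dependencies are acyclic [11] and undecidable in general, even under pairwise consistency [10, 12]. Finite implication is a different relation [8], because counting arguments validate further inferences. It is decidable when the inclusions are unary [13]. To our knowledge, its decidability for typed inclusions, and for pairwise consistency in particular, has remained open.

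Barlag, Hannula, Kontinen, Pardal and Virtema [5] recently took up the finite problem, for tables weighted in a monoid as in [3]. They axiomatize unary dependencies over tables with two columns and show that this case is NL-complete. For wider tables they give sound rules with polynomial time derivability, but no completeness theorem. They also raise the question of when entailment depends on the monoid.

We answer these questions as follows.

- Finite implication is undecidable for unary dependencies and tables with three columns. Thus no effective system of sound rules is complete.
- For each fixed pattern of overlaps between the tables, the problem is either decidable in exponential time or undecidable. A simple condition on the pattern tells which.
- Entailment never depends on the monoid.
- For typed inclusions and acyclic functional dependencies, finite implication equals unrestricted implication and is decidable. As far as we know, earlier finite model results for acyclic dependencies were confined to pairwise consistency [10].

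We use two results from algebra: Slobodskoi's theorem on the word problem for finite groups [20], and the theorem of Auinger, Bitterlich and Otto on $F$-inverse covers [4]. The second allows us to replace a finite counterexample by one in which every table is an orbit of a finite group.

Section 2 contains the definitions. Section 3 constructs the symmetric counterexamples and deals with weights. Sections 4 and 5 treat the decidable and the undecidable cases, and Section 6 lists some remaining questions.

## 2. Preliminaries

As in dependence logic [21], we call columns *variables* and tables *teams*.

**Definition 2.1.** An *assignment*, or *row*, on a finite set $C$ of variables is a function with domain $C$. A *team* $X$ on $C$ is a set of assignments on $C$. For $Z\subseteq C$ we put $X{\restriction}Z=\{s{\restriction}Z : s\in X\}$. A *scheme* is a finite family $\mathcal C=(C_i)_{i\in I}$ of finite sets of variables, called *contexts*. A *database* on $\mathcal C$ is a family $(X_i)_{i\in I}$, where $X_i$ is a team on $C_i$. It is *finite* if all its teams are finite.

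**Definition 2.2.** A *functional dependency* (FD) is an expression $Y\to_i x$ with $Y\cup\{x\}\subseteq C_i$. It holds if any two rows of $X_i$ that agree on $Y$ agree on $x$. It is *unary* if $|Y|=1$.

An *inclusion dependency* (IND) is an expression $i[\vec x]\subseteq j[\vec y]$, where $\vec x$ and $\vec y$ are tuples of the same length from $C_i$ and $C_j$. It holds if for each $s\in X_i$ there is $t\in X_j$ with $s(\vec x)=t(\vec y)$. It is *typed* if $\vec x=\vec y$.

**Definition 2.3.** A database is *pairwise consistent* if
$$X_i{\restriction}(C_i\cap C_j)=X_j{\restriction}(C_i\cap C_j)\qquad\text{for all }i,j\in I.$$
Let $\Sigma\cup\{\phi\}$ be a set of FDs. A *counterexample* is a finite pairwise consistent database that satisfies $\Sigma$ but not $\phi$. We write $\Sigma\models\phi$ if there is none. The *entailment problem* asks whether $\Sigma\models\phi$, given $\mathcal C$, $\Sigma$ and $\phi$.

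Pairwise consistency says that all typed INDs hold. It makes the truth of $Y\to_i x$ independent of the choice of $i$, so we often omit the index. We write $x\leftrightarrow y$ for the pair $x\to y$, $y\to x$. All teams of a counterexample are nonempty.

Table 1, which is essentially the opening example of [5], shows that $\{x\to y,\ y\to z\}\not\models x\to z$.

| Context | Rows |
|---|---|
| $(x,y)$ | $(0,0),\ (1,1)$ |
| $(y,z)$ | $(0,0),\ (1,1)$ |
| $(x,z)$ | $(0,0),\ (0,1),\ (1,1)$ |

*Table 1: A pairwise consistent database.*

**Definition 2.4.** Let $K$ be a nontrivial commutative monoid that is *positive*, meaning that $k+l=0$ implies $k=l=0$. A *$K$-family* on $\mathcal C$ gives, for each $i$, a finitely supported function from assignments on $C_i$ to $K$. Any two of these functions must have the same marginal on their common variables, where marginals are formed by summation. The family satisfies an FD if the database of its supports does. Entailment over $K$-families is denoted by $\models_K$.

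The cases $K=\mathbb N$ and $K=\mathbb R_{\ge0}$ give bags and, after normalization, no-signalling distributions. Contexts are closed under subsets in [5], which does not affect entailment.

By positivity, the supports of a $K$-family are pairwise consistent. Not every pairwise consistent database arises from probabilities, however. In Table 1 the events $x=1$, $y=1$ and $z=1$ would be equally likely, leaving no weight for the row $(0,1)$.

**Definition 2.5.** A *pattern* on a finite set $I$ is a family $\mathcal N$ of subsets of $I$ that contains the singletons and is closed under subsets. A scheme *has pattern* $\mathcal N$ if $\{i : x\in C_i\}\in\mathcal N$ for every variable $x$. The *graph* of $\mathcal N$ has vertex set $I$, and its edges are the two-element members of $\mathcal N$.

The pattern is *wild* if some connected component of its graph includes a three-element member of $\mathcal N$ and has more edges than vertices. Otherwise it is *tame*.

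Thus a wild pattern allows a variable to be shared by three contexts, and has a second cycle in the same component. Table 2 summarizes the status of the entailment problem.

| Restriction | Status | Reference |
|---|---|---|
| unary FDs, contexts of size at most 2 | NL-complete | [5] |
| unary FDs, contexts of size 3 | undecidable | Theorem 5.1 |
| tame patterns | in exponential time | Theorem 4.1 |
| any fixed wild pattern | undecidable | Theorem 5.4 |
| acyclic FDs | decidable | Theorem 4.3 |

*Table 2: The entailment problem.*

We end with the two algebraic results that we need. Call a word *finitely trivial* in a group presentation if it is trivial in every finite quotient of the presented group.

**Theorem 2.6** (Slobodskoi [20]; see [7, Theorem 2.1]). *There is a finite presentation $\langle g_1,\dots,g_n\mid R\rangle$ for which it is undecidable whether a given word is finitely trivial.*

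In an *inverse monoid*, each element $m$ has a unique inverse $m^{-1}$ with $mm^{-1}m=m$ and $m^{-1}mm^{-1}=m^{-1}$. We write $m\le m'$ if $m=m'e$ for some idempotent $e$. Inversion and homomorphisms preserve this order. In a monoid of partial bijections it is inclusion. An inverse monoid is *$F$-inverse* if each class of its least group congruence has a greatest element.

**Theorem 2.7** (Auinger, Bitterlich and Otto [4]). *Every finite inverse monoid is a homomorphic image of a finite $F$-inverse monoid.*

## 3. Normal Forms

In this section we show that counterexamples can be made symmetric. The tool is the following lemma on extending partial symmetries, in the line of Herwig and Lascar [14] and especially Otto [19]. We derive it from Theorem 2.7 at the end of the section. Maps are identified with their graphs.

**Lemma 3.1.** *Let $A$ be a finite set. Let $M$ be a set of partial bijections of $A$ that contains $\mathrm{id}_A$ and is closed under composition and inversion. Then there are a finite set $B\supseteq A$ and a group $G$ of permutations of $B$ such that*

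1. *every member of $M$ extends to a member of $G$;*
2. *$g\cap(A\times A)\in M$ for every $g\in G$.*

Following [12], we represent FDs by operations. A *$\Sigma$-structure* has a $|Y|$-ary operation $f_\sigma$ for each $\sigma=(Y\to_i x)$ in $\Sigma$, and possibly further constants and relations. An assignment $s$ on $C_i$ with values in the structure is *lawful* if
$$f_\sigma(s(Y))=s(x)$$
for every $\sigma=(Y\to_i x)\in\Sigma$ with this index $i$. Here $Y$ is listed in a fixed order. If a database satisfies $\Sigma$, we can define operations on its values so that all its rows are lawful.

A *partial automorphism* is an isomorphism between two substructures. Substructures are closed under the operations, and may be empty if there are no constants. The partial automorphisms of a finite structure satisfy the hypotheses of Lemma 3.1. We call the resulting $G$ an *extension group* of the structure.

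**Lemma 3.2.** *Let $G$ be an extension group of a finite $\Sigma$-structure $A$. For each $i$, let $T_i$ be a set of lawful assignments $C_i\to A$. Then the teams $GT_i=\{g\circ s : g\in G,\ s\in T_i\}$ satisfy $\Sigma$.*

*Proof.* Let $\sigma=(Y\to_i x)\in\Sigma$. Suppose that $g\circ s$ and $g'\circ s'$ agree on $Y$, where $s,s'\in T_i$. The map $p=(g'^{-1}g)\cap(A\times A)$ is a partial automorphism, and it sends $s(Y)$ to $s'(Y)$. Its domain is closed under $f_\sigma$. Hence it sends $s(x)=f_\sigma(s(Y))$ to $f_\sigma(s'(Y))=s'(x)$. This means that $g(s(x))=g'(s'(x))$. ∎

**Theorem 3.3 (Normal Form Theorem).** *Let $(X_i)$ be a finite pairwise consistent database with nonempty teams. There are a group $G$ of permutations of a finite set $B$, and assignments $s_i:C_i\to B$, such that*

1. *the orbits $Gs_i$ form a database satisfying exactly the same FDs as $(X_i)$;*
2. *for all $i,j$ there is $h_{ij}\in G$ such that $s_j$ and $h_{ij}\circ s_i$ agree on $C_i\cap C_j$.*

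*In particular, the uniform distributions on the teams $Gs_i$ have the same marginals on common variables.*

*Proof.* Let $\Sigma$ be the set of all FDs true in $(X_i)$. Make the finite set $V$ of values a $\Sigma$-structure, with no extra symbols, in which all rows are lawful. Choose $N>\max_i|X_i|$. Let $A$ be the direct power $V^N$, and let $G$ be an extension group of $A$.

An assignment $s:Z\to A$ is a sequence $(s^1,\dots,s^N)$ of assignments $Z\to V$. We say that it *lists* the team $\{s^1,\dots,s^N\}$. An equation between terms holds of $s$ if and only if it holds of every $s^k$. So if $s$ and $t$ list the same team, they satisfy the same equations, and $s(x)\mapsto t(x)$ extends to an isomorphism of the generated substructures. Therefore
$$\text{assignments that list the same team lie in the same $G$-orbit.}\tag{1}$$

Choose $s_i$ listing $X_i$. It is lawful, so the orbits $Gs_i$ satisfy $\Sigma$ by Lemma 3.2. Suppose that rows $t,t'\in X_i$ violate some FD. Enumerate $X_i$, with repetitions if necessary, in a sequence of length $N-1$. Appending $t$ and appending $t'$ give two assignments that list $X_i$ and violate the same FD. Both lie in $Gs_i$ by (1). This proves item 1.

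By pairwise consistency, the restrictions of $s_i$ and $s_j$ to $C_i\cap C_j$ list the same team. Thus item 2 also follows from (1).

Finally, if $g$ is uniformly distributed in $G$, then so is $gh_{ij}$, and $g\circ s_i$ is uniformly distributed in $Gs_i$. This gives the last assertion. ∎

**Corollary 3.4.** *For every nontrivial positive commutative monoid $K$, we have $\Sigma\models_K\phi$ if and only if $\Sigma\models\phi$.*

*Proof.* The supports of a $K$-family refuting the entailment form a counterexample. Conversely, apply Theorem 3.3 to a counterexample and fix $k\in K\setminus\{0\}$. Give the assignment $t$ on $C_i$ the weight $|\{g\in G : g\circ s_i=t\}|\cdot k$. The marginals agree by item 2. By positivity, the supports are the orbits $Gs_i$. ∎

Later we shall use the normal form in the following way.

**Lemma 3.5.** *Let $T$ be a forest on $I$, and suppose that $\Sigma\not\models\phi$. There are a counterexample $(X_i)$, a finite set $\Omega$, surjections $t_i:\Omega\to X_i$, and permutations $c_{ij}=c_{ji}^{-1}$ of $\Omega$ for $i\ne j$, such that*
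$$t_j(c_{ij}\omega)\text{ and }t_i(\omega)\text{ agree on }C_i\cap C_j\quad\text{for all }\omega\in\Omega,\tag{2}$$
*and $c_{ij}$ is the identity whenever $\{i,j\}$ is an edge of $T$.*

*Proof.* Apply Theorem 3.3 to a counterexample. Replacing an $s_j$ by another member of its orbit preserves the conclusions of that theorem. Working outwards from a root in each tree of $T$, we can therefore arrange that $h_{ij}=1$ on the edges of $T$. We may also take $h_{ji}=h_{ij}^{-1}$. Now put $\Omega=G$, $t_i(g)=g\circ s_i$ and $c_{ij}(g)=gh_{ij}^{-1}$. ∎

It remains to prove Lemma 3.1. The second half of the proof is the standard globalization of a partial group action [15].

*Proof of Lemma 3.1.* By Theorem 2.7 there is a surjective homomorphism $\theta:S\to M$ with $S$ finite and $F$-inverse. Let $H$ be the quotient of $S$ by its least group congruence, and let $m_h$ be the greatest element of the class $h\in H$.

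The identity of $S$ is maximal in the order, so $m_1=1$. Also $m_{h^{-1}}=m_h^{-1}$ and $m_hm_k\le m_{hk}$. The maps $p_h=\theta(m_h)$ therefore satisfy
$$p_1=\mathrm{id}_A,\qquad p_{h^{-1}}=p_h^{-1},\qquad p_h\circ p_k\subseteq p_{hk}.$$
Since $\theta$ is onto, every member of $M$ is contained in some $p_h$.

Define a relation on $H\times A$ by putting $(h,a)\sim(k,b)$ if $p_{k^{-1}h}(a)=b$. The three displayed properties make it reflexive, symmetric and transitive. Let $B$ be the quotient. The group $H$ acts on $B$ by $g[h,a]=[gh,a]$.

The map $a\mapsto[1,a]$ is injective, and we use it to identify $A$ with a subset of $B$. For $a,b\in A$ we then have $ga=b$ if and only if $p_g(a)=b$. Hence the group of permutations induced by $H$ has both required properties. ∎

## 4. Decidable Cases

### 4.1. Tame patterns

For a tame pattern it is enough to count how often pairs of rows agree on given sets of variables. This leads to a system of linear equations, a familiar device in finite model reasoning (see, e.g., [17]).

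**Theorem 4.1.** *The entailment problem for schemes with a tame pattern is decidable in exponential time.*

*Proof.* Let $\phi$ be $Y\to_{i_0}y$. We may assume that the graph of the pattern is connected. Indeed, components not containing $i_0$ share no variables with the component of $i_0$, and each of their teams can consist of the single row with constant value $0$.

Let $Z$ be the least set of variables that contains every variable occurring in at least three contexts, and that contains $x$ whenever $Y'\subseteq Z$ and $Y'\to_i x$ belongs to $\Sigma$. Call $S\subseteq C_i$ *$i$-closed* if it is closed in this sense under the members of $\Sigma$ with index $i$. The *agreement set* of two rows is the set of variables on which they agree. A database satisfies $\Sigma$ exactly when all agreement sets in each $X_i$ are $i$-closed.

For $E\subseteq Z$, let $\mathcal S_i$ be the family of $i$-closed sets $S$ with $S\cap Z=E\cap C_i$. Let $L(E)$ be the following system in unknowns $n_{i,S}\ge0$, where $S\in\mathcal S_i$:
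$$\sum_{S\in\mathcal S_i,\ S\cap C_j=U}n_{i,S}=\sum_{S\in\mathcal S_j,\ S\cap C_i=U}n_{j,S}\qquad(i\ne j,\ U\subseteq C_i\cap C_j),\tag{3}$$
$$\sum_{S\in\mathcal S_{i_0},\ Y\subseteq S,\ y\notin S}n_{i_0,S}\ \ge\ 1.\tag{4}$$
We claim that $\Sigma\not\models\phi$ if and only if some $L(E)$ has a rational solution. There are exponentially many systems, each of exponential size, so the theorem then follows by linear programming.

*From a counterexample to a solution.* Choose a spanning tree $T$ of the graph as follows. If the pattern has a three-element member, say $\{0,1,2\}$, then by tameness this triangle is the only cycle of the graph. In that case obtain $T$ by deleting the edge $\{0,2\}$. Otherwise choose any spanning tree. Apply Lemma 3.5, and let $\Gamma$ be the group generated by the $c_{ij}$ for the edges $\{i,j\}$ of the graph.

We first show that for each $x\in Z$ the value $t_i(\omega)(x)$ depends only on the $\Gamma$-orbit of $\omega$, and not on the choice of $i$ with $x\in C_i$. By (2), it suffices to prove $\Gamma$-invariance for one such $i$. If $x$ occurs in three contexts, these are $C_0,C_1,C_2$. Then $\Gamma$ is generated by $c_{20}$, and
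$$t_0(c_{20}\omega)(x)=t_2(\omega)(x)=t_1(\omega)(x)=t_0(\omega)(x).$$
If $x$ enters $Z$ through $Y'\to_i x$, its invariance follows from that of the variables in $Y'$.

Now let $t_{i_0}(\omega)$ and $t_{i_0}(\omega')$ violate $\phi$. Let $E$ be the set of variables in $Z$ that have the same value on the orbits of $\omega$ and $\omega'$. For $\gamma\in\Gamma$, let $S_i(\gamma)$ be the agreement set of $t_i(\gamma\omega)$ and $t_i(\gamma\omega')$. Then $S_i(\gamma)\in\mathcal S_i$. Put
$$n_{i,S}=|\{\gamma\in\Gamma : S_i(\gamma)=S\}|.$$
For an edge $\{i,j\}$, (2) gives $S_j(c_{ij}\gamma)\cap C_i=S_i(\gamma)\cap C_j$, and (3) follows. For a non-edge the two contexts are disjoint, and both sides of (3) equal $|\Gamma|$. Taking $\gamma=1$ gives (4).

*From a solution to a counterexample.* After scaling we may assume that the solution is integral. By (3), the number $N=\sum_S n_{i,S}$ does not depend on $i$. Put $P=\{1,\dots,N\}$, and choose maps $S_i:P\to\mathcal S_i$ taking each value $S$ exactly $n_{i,S}$ times. Again by (3), there are permutations $d_{ij}=d_{ji}^{-1}$ of $P$ with
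$$S_j(d_{ij}p)\cap C_i=S_i(p)\cap C_j.$$

A variable outside $Z$ occurs in at most two contexts. For $x\in C_i$ and $p\in P$ we can therefore define
$$\ell(i,p,x)=\begin{cases}\emptyset&\text{if }x\in Z,\\ \{(i,p)\}&\text{if }x\notin Z\text{ occurs only in }C_i,\\ \{(i,p),(j,d_{ij}p)\}&\text{if }x\notin Z\text{ also occurs in }C_j,\ j\ne i.\end{cases}$$
Let $X_i$ consist of the rows $s^0_{i,p}$ and $s^1_{i,p}$ for $p\in P$, where
$$s^0_{i,p}(x)=(\ell(i,p,x),0),\qquad s^1_{i,p}(x)=\begin{cases}(\ell(i,p,x),0)&\text{if }x\in S_i(p),\\ (\ell(i,p,x),1)&\text{otherwise.}\end{cases}$$
The rows $s^k_{i,p}$ and $s^k_{j,d_{ij}p}$ agree on $C_i\cap C_j$, so the database is pairwise consistent.

The agreement set of $s^0_{i,p}$ and $s^1_{i,p}$ is $S_i(p)$. For $p\ne q$, the agreement set of $s^k_{i,p}$ and $s^k_{i,q}$ is $Z\cap C_i$, and that of $s^0_{i,p}$ and $s^1_{i,q}$ is $Z\cap S_i(q)$. All these sets are $i$-closed, so $\Sigma$ holds. By (4), $\phi$ fails. ∎

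### 4.2. Acyclic dependencies

In this subsection the INDs are arbitrary, and databases need not be pairwise consistent.

**Definition 4.2.** A finite set of FDs and INDs is *stratified* if there are natural numbers $\mathrm{rk}(i,x)$, for $x\in C_i$, such that

- $\mathrm{rk}(i,y)<\mathrm{rk}(i,x)$ for each FD $Y\to_i x$ of the set and each $y\in Y$;
- $\mathrm{rk}(i,x_l)=\mathrm{rk}(j,y_l)$ for each IND $i[\vec x]\subseteq j[\vec y]$ of the set and each position $l$.

A set of FDs is *acyclic* if the arrows from the variables of $Y$ to $x$, taken over its members $Y\to_i x$, form no directed cycle. Acyclic FDs together with typed INDs are stratified, with ranks that depend only on the variable.

**Theorem 4.3.** *Let $\Sigma$ be a set of FDs and $\Delta$ a set of INDs such that $\Sigma\cup\Delta$ is stratified. Let $\phi$ be any FD or IND. If some database satisfies $\Sigma\cup\Delta$ but not $\phi$, then some finite database does. Consequently, finite and unrestricted implication coincide and are decidable for stratified sets.*

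*Proof.* Let $(X_i)$ be the given database. Replace each value $v$ in column $x$ of $X_i$ by the pair $(v,\mathrm{rk}(i,x))$. Then $\Sigma\cup\Delta$ still holds, $\phi$ still fails, and every value has a rank.

Form a $\Sigma$-structure from the values and a new constant $*$. For $\sigma=(Y\to_i x)$, put $f_\sigma(s(Y))=s(x)$ for $s\in X_i$, and let $f_\sigma$ take the value $*$ elsewhere. If $\phi$ is an IND $i[\vec x]\subseteq j[\vec y]$, add the relation $P=\{t(\vec y) : t\in X_j\}$.

Whenever an operation has a result other than $*$, all its arguments have smaller rank than the result. Start with a finite set $F_0$ containing $*$, and obtain $F_{k+1}$ from $F_k$ by adding the results of all operations. By induction, every element of $F_{k+1}\setminus F_k$ has rank at least $k$. So the process stops after a bounded number of steps, and the size of the substructure generated by $F_0$ is bounded in terms of $|F_0|$.

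Call $s,t\in X_i$ *similar* if $s(x)\mapsto t(x)$ extends to an isomorphism of the generated substructures. By the bound, there are finitely many similarity classes. Choose finite sets $T_i\subseteq X_i$ that meet every class and contain the rows witnessing the failure of $\phi$. Then choose finite sets $U_j$ with $T_j\subseteq U_j\subseteq X_j$ such that, for each IND in $\Delta$ from $i$ to $j$, every row of $T_i$ has a witness in $U_j$.

Let $A$ be the finite substructure generated by the values occurring in the sets $U_j$, and let $G$ be an extension group of $A$. We show that the finite database $(GT_i)$ is as required.

It satisfies $\Sigma$ by Lemma 3.2. Each row of $U_j$ is similar to a row of $T_j$, so $U_j\subseteq GT_j$. If $t\in U_j$ witnesses an IND for $s\in T_i$, then $g\circ t$ witnesses it for $g\circ s$. Hence $\Delta$ holds.

If $\phi$ is an FD, the rows violating it are still present. If $\phi$ is $i[\vec x]\subseteq j[\vec y]$, take $s\in T_i$ with $s(\vec x)\notin P$. Suppose that $s(\vec x)=g(t(\vec y))$ for some $g\in G$ and $t\in T_j$. Then the partial automorphism $g\cap(A\times A)$ sends a tuple in $P$ to a tuple outside $P$, which is impossible. So $\phi$ fails in either case.

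For decidability, note that unrestricted implication is recursively enumerable because the dependencies are first-order sentences. The existence of a finite refuting database is recursively enumerable as well. ∎

## 5. Undecidable Cases

Throughout this section we fix the presentation $\langle g_1,\dots,g_n\mid R\rangle$ of Theorem 2.6. Given a nonempty word $w$, we construct instances of the entailment problem that are valid if and only if $w$ is finitely trivial.

### 5.1. Contexts with three variables

Unary FDs can be read as maps, and a context with three variables makes a triangle of maps commute. Reading dependencies as equations between maps goes back to [12]. We use it to describe a triangulated complex of the presentation. The arrangement around three base points resembles the Dowling geometries with which Kühne and Yashfe [16] applied Theorem 2.6 to conditional independence.

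**Theorem 5.1.** *The entailment problem is undecidable for unary FDs and contexts of size three.*

*Proof.* Let $L$ consist of the empty word $e$, the letters $g_i^{\pm1}$, and all prefixes of $w$ and of the members of $R$. Let $\Theta\subseteq L^3$ consist of

- all $(a,b,c)$ such that $c$ is the concatenation of $a$ and $b$;
- the triples $(g_i,g_i^{-1},e)$, and the triples $(r,e,e)$ for $r\in R$.

A *solution* is a map $\rho$ from $L$ to a finite group such that $\rho(a)\rho(b)=\rho(c)$ for all $(a,b,c)\in\Theta$. The solutions are exactly the restrictions to $L$ of homomorphisms from the presented group to finite groups. Thus $w$ is finitely trivial if and only if $\rho(w)=1$ for every solution.

The *main variables* are $o_1,o_2,o_3$, three variables $a_{12},a_{23},a_{13}$ for each $a\in L$, and one variable $\theta$ for each $\theta\in\Theta$. There are three further variables $y,u,z$.

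For each $\theta=(a,b,c)$ we take six contexts. Each consists of $\theta$ and two adjacent vertices of the hexagon
$$o_1,\ a_{12},\ o_2,\ b_{23},\ o_3,\ c_{13}.$$
Writing $p=w_{12}$ and $q=e_{12}$, we also take the contexts
$$\{p,o_1,y\},\quad\{p,o_2,z\},\quad\{p,y,z\},\tag{5}$$
$$\{q,o_1,y\},\quad\{q,o_2,z\},\quad\{q,y,u\},\quad\{q,u,z\}.\tag{6}$$
The set $\Sigma$ consists of $y\to u$, $u\to z$, and all $v\to v'$ such that $v$ is a main variable sharing a context with $v'$. The conclusion $\phi$ is $y\to z$.

*Suppose that $w$ is finitely trivial.* Take a finite pairwise consistent database satisfying $\Sigma$. Each variable $v$ has a set $D_v$ of values, and each member $v\to v'$ of $\Sigma$ defines a surjection $f_{v,v'}:D_v\to D_{v'}$. By consistency, neither depends on the context. These maps commute within each context, and those between main variables are bijections.

For $a\in L$ and $ij\in\{12,23,13\}$, put
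$$F^{ij}_a=f_{a_{ij},o_j}\circ f_{o_i,a_{ij}}:D_{o_i}\to D_{o_j}.$$
These bijections are defined because $(a,e,a)$ and $(e,a,a)$ belong to $\Theta$. If $a_{ij}$ lies on the hexagon of $\theta$, then $F^{ij}_a=f_{\theta,o_j}\circ f_{\theta,o_i}^{-1}$. Hence
$$F^{23}_b\circ F^{12}_a=F^{13}_c\qquad\text{for all }(a,b,c)\in\Theta.$$

Identify the three sets $D_{o_i}$ along $F^{12}_e$ and $F^{23}_e$. The triples $(a,e,a)$ and $(e,a,a)$ then give $F^{12}_a=F^{13}_a=F^{23}_a$. So $a\mapsto(F^{12}_a)^{-1}$ is a solution in a finite symmetric group. It follows that $F^{12}_w=F^{12}_e=\mathrm{id}$, that is,
$$f_{p,o_1}=f_{p,o_2}\quad\text{and}\quad f_{q,o_1}=f_{q,o_2}.$$

Put $m=f_{u,z}\circ f_{y,u}$. The contexts (6) give
$$f_{o_2,z}\circ f_{q,o_2}=f_{q,z}=m\circ f_{q,y}=m\circ f_{o_1,y}\circ f_{q,o_1},$$
so $f_{o_2,z}=m\circ f_{o_1,y}$. The first two contexts in (5) now give $f_{p,z}=m\circ f_{p,y}$. Every row $s$ on $\{p,y,z\}$ therefore satisfies $s(z)=m(s(y))$, and $\phi$ holds.

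*Suppose that $\rho:L\to Q$ is a solution with $\rho(w)\ne1$.* Label the variables of each context $C$ by a map $\lambda_C:C\to Q$ as follows.

- In the contexts of $\theta=(a,b,c)$, the variables $\theta,o_1,a_{12},c_{13}$ get $1$, the variables $o_2,b_{23}$ get $\rho(a)$, and $o_3$ gets $\rho(c)$.
- In (5), the variables $p,o_1,y$ get $1$, and $o_2,z$ get $\rho(w)$.
- In (6), all variables get $1$.

The quotient $\lambda_C(v)^{-1}\lambda_C(v')$ does not depend on the context $C$ containing $v$ and $v'$. It is $1$ for the pairs $(o_i,a_{ij})$, $(o_1,y)$ and $(o_2,z)$, and it is $\rho(a)$ for $(a_{ij},o_j)$. Up to order, every other pair occurs only in the contexts of one $\theta$, only in (5), or only in (6).

Let the team on $C$ consist of the rows $v\mapsto(g\lambda_C(v),k)$, for $g\in Q$ and $k\in\{0,1\}$. Distinct contexts share at most two variables, so the preceding paragraph gives pairwise consistency. Each entry determines its row.

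Now change the columns $y,u,z$ in every team, replacing the value $(1,1)$ by $1$ and all other values by $0$. This preserves consistency, and each main variable still determines its row. The labels in (6) show that $y\to u$ and $u\to z$ hold. On $\{p,y,z\}$, however, the two rows with $g=\rho(w)^{-1}$ both have $y=0$, while their values of $z$ differ. We have obtained a counterexample. ∎

**Corollary 5.2.** *Finite implication for unary FDs and typed INDs with at most two variables is undecidable, and its valid instances are not recursively enumerable. The same holds for $\models_K$, for every $K$ as in Definition 2.4, with unary FDs and contexts of size three.*

*Proof.* The proof above uses consistency only on overlaps of one or two variables, and this is expressed by typed INDs. The invalid instances can be enumerated by searching through finite databases, so the valid ones cannot be enumerated. The statement about $K$ follows from Corollary 3.4. ∎

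In particular, the rules of [5] are incomplete for contexts of size three, as is every sound effective extension of them.

### 5.2. Wild patterns

The preceding reduction uses an unbounded number of contexts. We now show that two cycles and one variable shared by three contexts are enough. The cycles supply two permutations $a$ and $b$, and the shared variable supplies a function invariant under $a$. We first work with these objects directly.

Let $F$ be the free group on $a,b$. Put $g_i=b^{-i}ab^i$ for $0\le i\le n$, and use this to regard $w$ and the relators as elements of $F$. The extra generator $g_0$ does not occur in the presentation. Write $[g,h]=g^{-1}h^{-1}gh$, and put
$$w^*=[g_0,w],\qquad R'=R\cup\{g_0,\dots,g_n\}.$$

Suppose that $F$ acts on a set $\Omega$. For a function $f$ on $\Omega$ and $h\in F$, let $f\circ h$ be the function $\omega\mapsto f(h\omega)$. For functions on $\Omega$, the notation $f_1,\dots,f_k\to f$ means that points with the same values of $f_1,\dots,f_k$ have the same value of $f$.

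A *system* is a finite nonempty set $\Omega$ with an action of $F$ and functions $\alpha,\varepsilon,\pi,\kappa$ and $\iota_{i,r}$, for $0\le i\le n$ and $r\in R'$. These must satisfy the following conditions for all $0\le i,l\le n$:

- **(S0)** $\alpha\circ a=\alpha$;
- **(S1)** $\pi\leftrightarrow\pi\circ g_i$ and $\varepsilon\leftrightarrow\varepsilon\circ g_i$;
- **(S2)** $\alpha\circ b^i\to\iota_{i,r}$ and $\alpha\circ(b^ir)\to\iota_{i,r}$, for $r\in R'$;
- **(S3)** $\iota_{i,g_l},\,\iota_{l,g_i}\to\varepsilon$, for $i\ne l$;
- **(S4)** $\iota_{i,r},\,\varepsilon\to\pi$, for $r\in R$;
- **(S5)** $\pi\to\kappa$.

These conditions force the relators to be central in the action on the values of $\pi$. The extra generator $g_0$ makes centrality sufficient for our purpose.

**Lemma 5.3.** *The word $w$ is finitely trivial if and only if every system satisfies $\kappa\to\kappa\circ w^*$.*

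*Proof.* Suppose that $w$ is finitely trivial, and take a system. By (S1), the group $H=\langle g_0,\dots,g_n\rangle$ acts on the values of $\pi$ and on the values of $\varepsilon$.

By (S0), the function $\alpha\circ b^i$ is invariant under $g_i$, and $\alpha\circ(b^ir)$ is invariant under $r^{-1}g_ir$. By (S2), $\iota_{i,r}$ is invariant under both, and hence under $[g_i,r]$.

Since $[g_l,g_i]=[g_i,g_l]^{-1}$, condition (S3) makes $\varepsilon$ invariant under $[g_i,g_l]$. Thus $H$ acts on the values of $\varepsilon$ through an abelian group. In particular, $\varepsilon$ is invariant under $[g_i,r]$ for $r\in R$. By (S4), so is $\pi$.

Let $\bar H$ be the finite permutation group induced by $H$ on the values of $\pi$. We have shown that the relators generate a central subgroup of $\bar H$. The quotient by this subgroup is a finite group satisfying $R$, so $w$ is trivial in it. Hence $w$ is central in $\bar H$, and $\pi\circ w^*=\pi$. By (S5), $\kappa\circ w^*=\kappa$.

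Conversely, let $Q$ be a finite quotient of the presented group in which $w\ne1$. Put $D=Q\cup\{*\}$. For $i\ge1$, let $\rho_i$ act on $Q$ by left multiplication with $g_i$ and fix $*$. Let $\rho_0$ be the transposition of $1$ and $*$. Put $N=|D|!$, and let $e_0,\dots,e_n$ be the standard basis of $\mathbb Z_N^{n+1}$. Define permutations of $D'=D\times\mathbb Z_N^{n+1}$ by
$$\rho_i'(d,v)=(\rho_id,\ v+e_i).$$

Let $\Omega=(D')^{n+1}$, with coordinates indexed modulo $n+1$, and put
$$(a\omega)_l=\rho'_l\,\omega_l,\qquad(b\omega)_l=\omega_{l-1}.$$
Then $(g_i\omega)_0=\rho'_i\,\omega_0$. Define the functions as follows:

- $(\pi(\omega),\varepsilon(\omega))=\omega_0$;
- $\kappa(\omega)=1$ if $\pi(\omega)=*$, and $\kappa(\omega)=0$ otherwise;
- $\alpha(\omega)$ is the orbit of $\omega$ under $\langle a\rangle$;
- $\iota_{i,r}(\omega)$ is the orbit of $\omega$ under $\langle g_i,\ r^{-1}g_ir\rangle$.

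Conditions (S0), (S1) and (S5) are immediate. The fibres of $\alpha\circ b^i$ are the orbits of $g_i$, and the fibres of $\alpha\circ(b^ir)$ are the orbits of $r^{-1}g_ir$. This gives (S2).

Let $h$ be a word in $g_i$ and $r^{-1}g_ir$ with total exponent sum $k$. Then $h$ adds $ke_i$ to $\varepsilon$. If two points agree on both functions on the left of (S3), the difference of their $\varepsilon$-values is a multiple of both $e_i$ and $e_l$, and so is zero. This proves (S3).

For (S4), suppose that $r\in R$ and $\varepsilon(h\omega)=\varepsilon(\omega)$. Then $N$ divides $k$. Since $r$ acts trivially on $D$, the word $h$ acts on $D$ as $\rho_i^k$, which is the identity. So $\pi(h\omega)=\pi(\omega)$.

Finally, $w^*$ acts on $D$ as the product of transpositions $(1\ \ *)(w^{-1}\ \ *)$. This sends $1$ to $*$ and $w^{-1}$ to $1$. Two points with $\pi$-values $1$ and $w^{-1}$ therefore agree on $\kappa$ but not on $\kappa\circ w^*$. ∎

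**Theorem 5.4.** *For every wild pattern, the entailment problem for schemes with that pattern is undecidable. This holds even if all FDs have at most two variables on the left and only one variable occurs in more than two contexts.*

*Proof.* Let $J$ be a component witnessing wildness, with three-element member $\{0,1,2\}$. Choose a spanning tree $T$ of $J$ containing $\{0,1\}$ and $\{1,2\}$. At least two edges of $J$ lie outside $T$, and $\{0,2\}$ is one of them. We use the following directed, labelled edges:

- the edges of $T$, directed arbitrarily, with label $1\in F$;
- the edge from $2$ to $0$, with label $a$;
- one further edge outside $T$, directed arbitrarily, with label $b$.

Let $W\subseteq F$ be a finite set of reduced words, closed under prefixes, that contains $w^*$ and all the words $g_i$, $b^i$ and $b^ir$ occurring in (S1) and (S2). Below, $f$ ranges over the function symbols of a system. The variables are the following.

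- For $i\in J$ and $h\in W$, there is a variable $\langle f,h\rangle_i$, occurring only in $C_i$.
- For each chosen edge $e$ from $i$ to $j$ with label $c$, and each $h$ with $h,hc\in W$, there is a variable $\langle f,h\rangle_e$, occurring in $C_i$ and $C_j$.
- There is one variable $z$, occurring in $C_0$, $C_1$ and $C_2$.

Contexts outside $J$ are empty. This scheme has the given pattern.

For each variable $\langle f,h\rangle_e$ as above, $\Sigma$ contains
$$\langle f,hc\rangle_i\leftrightarrow\langle f,h\rangle_e\quad\text{and}\quad\langle f,h\rangle_e\leftrightarrow\langle f,h\rangle_j.\tag{7}$$
It also contains $z\to\langle\alpha,1\rangle_0$ and the conditions (S1)–(S5), with $f\circ h$ read as $\langle f,h\rangle_0$. The conclusion $\phi$ is $\langle\kappa,1\rangle_0\to\langle\kappa,w^*\rangle_0$. By Lemma 5.3, it suffices to show that a counterexample exists if and only if some system violates $\kappa\to\kappa\circ w^*$.

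Given such a system, define rows $t_i(\omega)$ on $C_i$ as follows. Give $\langle f,h\rangle_i$ the value $f(h\omega)$, and give $z$ the value $\alpha(\omega)$. For an edge $e$ from $i$ to $j$ with label $c$, give $\langle f,h\rangle_e$ the value $f(hc\omega)$ in $t_i(\omega)$ and the value $f(h\omega)$ in $t_j(\omega)$.

Then $t_j(c\omega)$ and $t_i(\omega)$ agree on $C_i\cap C_j$. For the variable $z$, this follows from (S0), since the sides of the triangle have labels $1,1,a$. Contexts not joined by a chosen edge are disjoint. The teams $t_i(\Omega)$ are therefore pairwise consistent. By construction they satisfy $\Sigma$ and violate $\phi$.

Conversely, suppose that a counterexample exists, and apply Lemma 3.5 with the tree $T$. Let $a$ and $b$ act on $\Omega$ as the permutations $c_{ij}$ of the directed edges carrying these labels. Write $V_{f,h,i}(\omega)$ for the value of $\langle f,h\rangle_i$ in $t_i(\omega)$, and interpret the symbol $f$ as $V_{f,1,0}$.

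For an edge from $i$ to $j$ with label $c$, (2) and (7) give
$$V_{f,hc,i}\leftrightarrow V_{f,h,j}\circ c\qquad\text{whenever }h,hc\in W.$$
The edges of $T$ show that the partition of $\Omega$ defined by $V_{f,h,i}$ is independent of $i$. The two remaining edges then give $V_{f,hc,0}\leftrightarrow V_{f,h,0}\circ c$ for $c\in\{a,b\}$. Composing with $c^{-1}$ gives the same for $c\in\{a^{-1},b^{-1}\}$. By induction on the length of $h$, we obtain
$$V_{f,h,0}\leftrightarrow f\circ h\qquad\text{for all }h\in W.$$
Hence (S1)–(S5) hold and $\kappa\to\kappa\circ w^*$ fails. Finally,
$$t_0(a\omega)(z)=t_2(\omega)(z)=t_1(\omega)(z)=t_0(\omega)(z),$$
and $z\to\langle\alpha,1\rangle_0$ gives (S0). ∎

Together with Theorem 4.1 and Corollary 3.4, this completes the classification.

**Corollary 5.5 (Dichotomy Theorem).** *The entailment problem for schemes with a fixed pattern is decidable if and only if the pattern is tame. In particular, it is decidable for schemes with at most three contexts and undecidable for schemes with four. It is also decidable when every variable occurs in at most two contexts. All these statements hold for $\models_K$ as well.*

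*Proof.* Only the particular cases remain. A graph with at most three vertices has no more edges than vertices. The pattern generated by $\{0,1,2\}$, $\{0,3\}$ and $\{1,3\}$ has four vertices and five edges, so it is wild. A pattern without three-element members is tame. ∎

## 6. Concluding remarks

We have located the boundary of decidability for finite entailment under pairwise consistency in terms of the number of contexts and their pattern of overlap. For unary FDs, Theorem 5.1 and the result of [5] also locate it in terms of the size of the contexts. None of these boundaries moves when rows are given multiplicities or probabilities.

Several questions remain. Theorem 5.4 uses FDs with two variables on the left, and we do not know the corresponding classification of patterns for unary FDs. The Normal Form Theorem needs inclusions in both directions, so we also do not know whether tame patterns remain decidable for arbitrary sets of typed INDs. Finally, we have not determined the exact complexity of the decidable problems in Section 4.
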